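\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\cL{\mathcal L}
\def\cE{\mathcal E}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\sgn{\operatorname{sgn}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Decay and moments for NLS with a trapping potential]
{Decay, scattering and high order moments for the defocusing NLS on the line with a trapping potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove sharp decay, scattering and the exact asymptotics of high order moments for large solutions of the one dimensional defocusing NLS, with no repulsivity condition on the potential and no a priori assumption on the solution. Every nonnegative potential of size $O(|x|^{-2-\delta})$ is allowed, and the decay estimate fails below the exponent $2$.
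\end{abstract}

\maketitle

\section{Introduction}

For $s\geq 1$ let $\Sigma_s=\{f\in H^s(\R): |x|^sf\in L^2(\R)\}$, and write $D=-i\partial_x$. A free wave of frequency $\xi$ travels with velocity $2\xi$. Accordingly, for $f\in\Sigma_s$,
\[
\lim_{t\to\pm\infty}\int_\R\Big|\frac xt\Big|^{2s}|e^{it\partial_x^2}f|^2dx=2^{2s}\big\||D|^sf\big\|_{L^2}^2 .
\]
We are interested in the corresponding law for large solutions of
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu=\cL u+|u|^{2k}u,\qquad \cL=-\partial_x^2+V(x),\quad (t,x)\in\R\times\R,\\
u(0,x)=f(x),
\end{cases}
\end{equation}
where $k\geq1$ and $V\in L^\infty(\R)$ is real valued. For $f\in H^1$ there is a unique global solution $u\in C(\R;H^1)$. It conserves the mass and the energy
\[
E=\int_\R |u_x|^2+V|u|^2+\frac1{k+1}|u|^{2k+2}\,dx,
\]
it is bounded in $H^1$, and it stays in $\Sigma_1$ if $f\in\Sigma_1$ (see \cite{Ca}).

Tzvetkov and Visciglia \cite{TV}, whose potential is our $-V$, proved the following. Let $s\geq1$ and $k\geq2$ be integers. Assume that
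\begin{equation}\label{TVhyp}
\cL\geq0,\qquad |\partial_x^lV(x)|\lesssim\jb x^{-1},\quad l=1,\dots,s,
\end{equation}
and that
\begin{equation}\label{AC}
e^{-it\partial_x^2}e^{-it\cL}g\ \text{ converges in $L^2$ as $t\to\pm\infty$, for every } g\in L^2.
\end{equation}
If $f\in\Sigma_s$ and the solution satisfies
\begin{equation}\label{decay}
\sup_{t\in\R}\,\jb t^{1/2}\|u(t)\|_{L^\infty}<\infty,
\end{equation}
then there are $f_\pm\in H^s$ such that
\begin{gather}
\lim_{t\to\pm\infty}\|u(t)-e^{it\partial_x^2}f_\pm\|_{H^s}=0,\label{scat}\\
\lim_{t\to\pm\infty}\int_\R\Big|\frac xt\Big|^{2s}|u(t,x)|^2dx=2^{2s}\big\||D|^sf_\pm\big\|_{L^2}^2.\label{mom}
\end{gather}

Condition \eqref{decay} is a hypothesis on the solution. It holds when $V\equiv0$ (see \cite{GV}, and \cite{Car} for the moments), and for small data and generic potentials \cite{CGV}. The large data criterion given in \cite{TV} reads $2V+xV'\leq0$ in our notation. It makes $x^2V$ nonincreasing in $|x|$, so that $V\leq0$, and hence it is compatible with $\cL\geq0$ only if $V\equiv0$.

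Even \eqref{scat} with $s=1$, due to Nakanishi \cite{N} for $V\equiv0$ and $k>2$, has so far required some form of repulsivity when the data are large. Lafontaine \cite{L} proved it for $k>2$, $V\geq0$, $xV'\leq0$ and $V,xV\in W^{1,1}$; see also \cite{BV}, \cite{DZ}, \cite{FV}. Whether repulsivity is necessary was asked by Forcella and Visciglia \cite{FV}, and in dimension three by Hong \cite{H}. For general localized potentials and $k>2$, Soffer and Stewart \cite{SS} showed that the solution is the sum of a free wave and a weakly localized part. Their result does not say when the latter vanishes.

Our aim is to prove \eqref{decay}, \eqref{scat} and \eqref{mom} for all data, under conditions on $V$ which allow arbitrarily strong trapping. The first condition concerns the size of $V$:
\begin{equation}\label{V1}
|V(x)|\leq\omega(|x|),\quad\text{with $\omega$ bounded, nonincreasing and }\int_0^\infty r\omega(r)\,dr<\infty .
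\end{equation}
The second one is that there exist $x_0\in\R$ and a continuous function $\phi>0$ with
\begin{equation}\label{V2}
\phi''=V\phi\quad\text{and}\quad (x-x_0)\phi'\leq0\qquad\text{on }\R\setminus\{x_0\}.
\end{equation}
Recall that $\cL\geq0$ if and only if $\cL$ has a positive supersolution. Condition \eqref{V2} asks for one with a single hump. We call $V$ \emph{generic} if $\phi'$ jumps at $x_0$, which means that zero is not a resonance of $\cL$, and \emph{exceptional} otherwise. We call $V$ \emph{admissible} if it satisfies \eqref{V1}, \eqref{V2} and, in the exceptional case, $x^3V\in L^1$.

By Lemma \ref{examples}, \emph{every nonzero $V\geq0$ satisfying \eqref{V1} is admissible and generic}, whatever the number and height of its barriers. Many potentials which change sign are admissible too.

\begin{theorem}\label{thmdecay}
Let $V$ be admissible and $k\geq2$. Then \eqref{decay} holds for every $f\in\Sigma_1$.
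\end{theorem}

For $k>2$ scattering needs no weight on the datum. The next result contains the theorem of \cite{L}, and shows that on the line neither repulsivity nor any condition on $V'$ is needed.

\begin{theorem}\label{thmscat}
Let $V$ be admissible and generic, and let $k>2$ be real. Then for every $f\in H^1$ there exist $f_\pm\in H^1$ such that \eqref{scat} holds with $s=1$. If moreover $k$ is an integer, $s\geq 1$, $V\in W^{\lceil s\rceil-1,\infty}$ and $f\in H^s$, then \eqref{scat} holds in $H^s$.
\end{theorem}

We now state the unconditional version of the theorem of \cite{TV}. The order $s$ need not be an integer, and the derivatives of $V$ need not decay.

\begin{theorem}\label{main}
Let $s\geq1$ be real, let $k\geq2$ be an integer and let $V\in W^{\lceil s\rceil-1,\infty}$ be admissible. Then for every $f\in\Sigma_s$ we have $u\in C(\R;H^s)$ and $\|\jb x^su(t)\|_{L^2}\lesssim\jb t^s$, and there exist $f_\pm\in H^s$ such that \eqref{scat} and \eqref{mom} hold.
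\end{theorem}

The cubic equation is not covered by \cite{TV}. Its nonlinearity is long range, so there are no free scattering states. The law for the moments holds nevertheless.

\begin{theorem}\label{cubic}
Let $k=1$, let $s\geq1$ be an integer and let $V$ be a generic admissible potential in the Schwartz class. Then for every $f\in\Sigma_s$ we have $\sup_t\|u(t)\|_{H^s}<\infty$, and the following limits exist, are finite and agree:
\[
\lim_{t\to\pm\infty}\int_\R\Big|\frac xt\Big|^{2s}|u(t,x)|^2dx=2^{2s}\lim_{t\to\pm\infty}\|\partial_x^su(t)\|_{L^2}^2 .
\]
\end{theorem}

Our last result shows that the exponent $2$ behind \eqref{V1} is sharp for Theorem \ref{thmdecay}. It also shows that \eqref{decay} cannot simply be deleted from the theorem of \cite{TV}.

\begin{theorem}\label{counter}
Let $s\geq1$ and $k\geq2$ be integers.
\begin{enumerate}
\item For every $\sigma\in(1,2)$ there is a smooth $V\geq0$, with $|\partial_x^lV|\lesssim\jb x^{-\sigma-l}$ for all $l\geq 0$, such that \eqref{decay} fails for a dense $G_\delta$ set of $f\in\Sigma_s$.
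\item There is a smooth $V=O(\jb x^{-1})$ satisfying \eqref{TVhyp} and \eqref{AC} for which \eqref{NLS} has a nonzero standing wave in $\Sigma_s$. In particular \eqref{scat} fails.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $V$ satisfies \eqref{V1}, that $x^3V\in L^1$, and that $V$ has a single negative well, i.e.\ $V\leq0$ on a bounded interval and $V\geq0$ outside it. Then, for $k\geq2$, \eqref{decay} holds for all $f\in\Sigma_1$ \emph{if and only if} $\cL\geq0$. Sufficiency follows from Lemma \ref{examples} and Theorem \ref{thmdecay}. Conversely, a negative eigenvalue of $\cL$ produces exponentially decaying standing waves \cite{RW}.
\end{remark}

\begin{remark}
For rapidly decaying potentials with several negative wells, we do not know whether \eqref{V2} can be replaced by $\cL\geq0$. We also do not treat scattering for $k=2$ and data which are only in $H^1$.
\end{remark}

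\begin{remark}
The new ingredient is the choice of the weights $a=\phi^{-2}\int_{x_0}^x\theta\phi^2$ in the momentum identity. With these weights the term containing $V'$ disappears, and the monotonicity of $\phi$ gives $a'\geq\theta$, which is the sign required by the defocusing term. The factorization of $\cL$ through $\phi$ is classical. It has been used to transform linearized equations before a virial argument (see for instance \cite{KMM}), whereas here it serves to select a weight for the nonlinear equation itself. We combine these weights with known tools: the Morawetz and pseudoconformal identities \cite{LS}, \cite{GV}, the interaction Morawetz identity \cite{PV}, \cite{CGT}, and, for $k=1$, modified energies as in \cite{CKSTT}, \cite{IT}.
\end{remark}

\section{Weights adapted to the potential and applications}

We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, and set
\[
m=|u|^2,\qquad j=\Im(\bar uu_x),\qquad\text{so that}\quad m_t+2j_x=0 .
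\]
By time reversal it is enough to study $t\to+\infty$.

We use the following linear facts. If $\jb xV\in L^1$ and $\cL\geq0$, then $\cL$ has purely absolutely continuous spectrum and \eqref{AC} holds \cite{DT}, \cite{RS}. If moreover zero is not a resonance, then by \cite{GS} and the $TT^*$ argument
\begin{equation}\label{disp}
\|e^{-it\cL}g\|_\infty\lesssim|t|^{-1/2}\|g\|_1,\qquad \|e^{-it\cL}g\|_{L^4_tL^\infty_x}\lesssim\|g\|_2 .
\end{equation}
Under \eqref{V1}, the equation $\psi''=V\psi$ has solutions $\phi_\pm$ with $\phi_\pm\to1$ and $\phi_\pm'\to0$ at $\pm\infty$. Every solution which is not a multiple of $\phi_\pm$ grows linearly at $\pm\infty$.

\begin{lemma}\label{examples}
Assume \eqref{V1} and $\cL\geq0$. Suppose that $V\leq0$ on $[x_1,x_2]$ and $V\geq0$ elsewhere, where $x_1=x_2$ is allowed. Then \eqref{V2} holds. If $V\geq0$ and $V\not\equiv0$, then $V$ is generic.
\end{lemma}

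\begin{proof}
Since $\cL\geq0$, there is a positive solution $\psi$ on $\R$. The function $\phi_+$ is a multiple of $\psi$ or of $\psi\int_x^\infty\psi^{-2}$, and similarly for $\phi_-$. Hence $\phi_\pm>0$, and $\gamma_\pm=\phi_\pm'/\phi_\pm$ satisfy $\gamma_+\leq\psi'/\psi\leq\gamma_-$.

From $\phi_+'(x)=-\int_x^\infty V\phi_+$ we get $\gamma_+\leq0$ on $[x_2,\infty)$. Likewise $\gamma_-\geq0$ on $(-\infty,x_1]$. On $[x_1,x_2]$ both $\gamma_\pm$ are nonincreasing, because $\gamma_\pm'=V-\gamma_\pm^2$. Let $x_0=x_1$ if $\gamma_+(x_1)\leq0$, and otherwise let $x_0$ be a zero of $\gamma_+$ in $[x_1,x_2]$. In both cases $\gamma_+(x_0)\leq0\leq\gamma_-(x_0)$. So the function equal to $\phi_\pm/\phi_\pm(x_0)$ on $\pm(x-x_0)\geq0$ satisfies \eqref{V2}. Finally, $\phi'(x_0-)-\phi'(x_0+)=\int V\phi$, which gives the last claim.
\end{proof}

For the rest of this section $V$ is admissible. After a translation we may assume $x_0=0$. On each half line $\phi$ is bounded, hence a multiple of $\phi_\pm$. Therefore $0<\inf\phi\leq\sup\phi<\infty$. Set
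\[
\gamma=\phi'/\phi,\qquad c=\gamma(0-)-\gamma(0+)\geq0,\qquad Av=v'-\gamma v=\phi\,(v/\phi)' .
\]
The generic case is $c>0$. For $x\neq0$ we have
\begin{equation}\label{gamma}
x\gamma\leq0,\qquad \gamma'+\gamma^2=V,\qquad |\gamma(x)|\lesssim\int_{|y|>|x|}|V(y)|\,dy .
\end{equation}
By \eqref{V1} it follows that
\begin{equation}\label{gamma2}
\gamma\in L^1\cap L^\infty,\qquad |x\gamma(x)|+|x^2\gamma'(x)|\to0\quad\text{as }|x|\to\infty .
\end{equation}
Since $|Au|^2=|u_x|^2+Vm-(\gamma m)_x$ away from the origin, we have $\cL\geq0$ and
\begin{equation}\label{energy}
E=\|Au\|_2^2+c\,m(t,0)+\frac1{k+1}\int m^{k+1}dx .
\end{equation}

\begin{prop}\label{identity}
Let $a$ be real valued, with $a(0)=0$ and $a'\in W^{1,\infty}$, and set $\theta=a'+2\gamma a$. Assume that $f\in H^1$ and $a$ is bounded, or that $f\in\Sigma_1$. Then
\begin{equation}\label{key}
\frac d{dt}\int aj\,dx=\int 2a'|Au|^2+\theta'\Re(\bar uAu)+\frac k{k+1}a'm^{k+1}\,dx+c\,a'(0)\,m(t,0).
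\end{equation}
\end{prop}

\begin{proof}
For $H^2$ solutions and any $a\in W^{2,\infty}$, the left hand side equals $\Re\int(\cL u+m^ku)(2a\bar u_x+a'\bar u)\,dx$. Integration by parts gives
\begin{equation}\label{virial}
\frac d{dt}\int aj\,dx=\int 2a'|u_x|^2+\frac12a''m_x+V(am)_x+\frac k{k+1}a'm^{k+1}\,dx .
\end{equation}
This extends to $H^1$ solutions by continuity of the flow. It extends to unbounded $a$ and $\Sigma_1$ solutions by truncation of $a$.

We have $|Au|^2=|u_x|^2-\gamma m_x+\gamma^2m$ and $\Re(\bar uAu)=\frac12m_x-\gamma m$. Hence, for $x\neq0$,
\[
2a'|u_x|^2+\tfrac12a''m_x+V(am)_x=2a'|Au|^2+\theta'\Re(\bar uAu)+\big((a'\gamma+a\gamma^2)m\big)_x .
\]
Indeed, on the right the coefficient of $m_x$ is $\frac12a''+a(\gamma'+\gamma^2)$ and that of $m$ is $a'(\gamma'+\gamma^2)$. Since $a(0)=0$, the integral of the last term over $\R\setminus\{0\}$ is $c\,a'(0)m(t,0)$.
\end{proof}

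The first application is local energy decay, for every $k\geq1$.

\begin{prop}\label{morawetz}
Let $V$ be admissible and generic, and let $f\in H^1$. Then
\[
\sup_{R\geq1}\frac1R\int_\R\int_{|x|\leq R}|u_x|^2+\frac{|u|^2}{\jb x^2}+|u|^{2k+2}\,dx\,dt\lesssim\sup_t\|u(t)\|_2\|u_x(t)\|_2 .
\]
\end{prop}

\begin{proof}
Let $R\geq\max\{1,4/c\}$, and set
\[
r=R+|x|,\qquad \theta=\frac{R^2}{r^2},\qquad a=\phi^{-2}\int_0^x\theta\phi^2 .
\]
Then $a'+2\gamma a=\theta$, $|a|\lesssim R$ and $a'(0)=1$. Since $xa\geq0$ and $x\gamma\leq0$, we also have $a'\geq\theta$. Define
\[
X=\int\theta|Au|^2dx,\qquad Y=\int\frac{\theta}{r^2}\,m\,dx,\qquad Z=\int\sgn(x)\frac\theta r\Re(\bar uAu)\,dx .
\]
The term containing $\theta'$ in \eqref{key} equals $-2Z$. Using $x\gamma\leq0$ again and integrating by parts,
\[
2Z\geq\int\sgn(x)\frac{R^2}{r^3}m_x\,dx=3Y-\frac2Rm(t,0).
\]
On the other hand $Z\leq\sqrt{XY}\leq\frac13X+\frac34Y$. Together these inequalities give
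\[
Y\leq\frac49X+\frac4{3R}m(t,0),\qquad Z\leq\frac23X+\frac1Rm(t,0).
\]
Therefore \eqref{key} yields
\[
\frac d{dt}\int aj\,dx\geq\frac23X+\frac c2m(t,0)+\frac k{k+1}\int\theta m^{k+1}dx\gtrsim X+Y+\int\theta m^{k+1}dx .
\]
Integrating in time we obtain
\[
\int_\R\int_{|x|\leq R}|Au|^2+R^{-2}m+m^{k+1}\,dx\,dt\lesssim R\sup_t\|u\|_2\|u_x\|_2 .
\]
After enlarging the constant, this holds for all $R\geq1$. Summing over dyadic radii, we may replace $R^{-2}$ by $\jb x^{-2}$. We conclude because $|u_x|\lesssim|Au|+\jb x^{-1}|u|$.
\end{proof}

\section{Proof of Theorem \ref{thmdecay}}

We keep the notation of the previous section. Given a real weight $a$ and $t\geq1$, set
\[
A_t=A-\frac{ia}{2t},\qquad \cE(t)=\|A_tu\|_2^2+c\,m(t,0)+\frac1{k+1}\int m^{k+1}dx .
\]
The function $v=\phi^{-1}\exp\big(-\frac i{2t}\int_0^xa\big)u$ satisfies $|v|=|u|/\phi$ and $|v_x|=|A_tu|/\phi$. The Gagliardo--Nirenberg and Hardy inequalities applied to $v$ give
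\begin{gather}
\|u\|_\infty^2\lesssim\|u\|_2\|A_tu\|_2,\qquad \|u\|_\infty^3\lesssim\|u\|_4^2\|A_tu\|_2,\label{GN}\\
\|\jb x^{-1}u\|_2^2\lesssim\|A_tu\|_2^2+m(t,0),\label{hardy}
\end{gather}
with constants independent of $a$ and $t$. The next result replaces the pseudoconformal estimate.

\begin{prop}\label{pseudo}
Let $V$ be admissible, $k\geq1$, $f\in\Sigma_1$ and $\epsilon>0$. There is a weight $a$, with $a-x$ bounded, such that
\[
\cE(t)\lesssim t^{-\min\{k,2\}+\epsilon},\qquad t\geq1 .
\]
In the exceptional case this also holds with $\epsilon=0$.
\end{prop}

\begin{proof}
We first construct a weight $a$ as in Proposition \ref{identity} such that
\begin{equation}\label{aprop}
a'\geq1,\qquad \jb x(a'-1)\in L^1,\qquad c\,(a'(0)-2)=0,\qquad \Big|\int\theta'\Re(\bar uAu)\,dx\Big|\leq\epsilon\,\cE .
\end{equation}

If $c=0$ we take $a=\phi^{-2}\int_0^x\phi^2$. Then $\theta=1$, $|a|\lesssim|x|$ and $a'-1=-2\gamma a\geq0$. Moreover $x^2\gamma\in L^1$, by \eqref{gamma} and $x^3V\in L^1$. So \eqref{aprop} holds with $\epsilon=0$.

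If $c>0$, fix a smooth cut-off $0\leq\chi\leq1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $\eta\in(0,1)$ and $L\geq1$, let $a$ solve
\[
a'=\beta-2\chi(x/L)\gamma a,\qquad a(0)=0,\qquad\text{where}\quad \beta(x)=\max\{1,\,2-\eta\log(1+|x|)\}.
\]
Then $xa\geq0$ and $|a|\leq2e^{2\|\gamma\|_1}|x|$. Hence $1\leq a'\leq C$, with $C$ independent of $\eta$ and $L$. Also $a'(0)=2$, and $a'-1$ has compact support. Since $\theta=\beta+2(1-\chi(x/L))\gamma a$, we have
\[
\jb x|\theta'(x)|\leq\eta+C\sup_{|y|\geq L}\big(|y\gamma(y)|+|y^2\gamma'(y)|\big).
\]
By \eqref{gamma2} the right hand side is as small as we wish. Now $\Re(\bar uAu)=\Re(\bar uA_tu)$, so the last property in \eqref{aprop} follows from the Cauchy--Schwarz inequality and \eqref{hardy}.

In both cases $a(a'-1)\in L^1$. Hence $a$ has a primitive $b$ with $b\geq a^2/2$. Define
\[
P(t)=\int bm\,dx-2t\int aj\,dx+2t^2E .
\]
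Expanding $|A_tu|^2$ and using \eqref{energy}, we find
\[
P(t)=2t^2\cE(t)+\int\Big(b-\frac{a^2}2\Big)m\,dx\geq2t^2\cE(t).
\]
Since $\frac d{dt}\int bm=2\int aj$, we get from \eqref{key}, \eqref{energy} and \eqref{aprop} that
\begin{align*}
P'(t)&=-2t\Big(\frac d{dt}\int aj\,dx-2E\Big)\\
&=-2t\int 2(a'-1)|Au|^2+\theta'\Re(\bar uAu)+\frac{ka'-2}{k+1}m^{k+1}\,dx\\
&\leq2t\big(\epsilon+(2-k)_+\big)\cE(t)\leq\frac{\epsilon+(2-k)_+}{t}\,P(t).
\end{align*}
Thus $P(t)\leq P(1)\,t^{\epsilon+(2-k)_+}$, and the claim follows.
\end{proof}

We can now prove Theorem \ref{thmdecay}. In the exceptional case, \eqref{decay} follows at once from Proposition \ref{pseudo} and \eqref{GN}. In the generic case we take $\epsilon=1/3$ and get $\|u(t)\|_\infty\lesssim\jb t^{-5/12}$. As $k\geq2$,
\[
\big\||u|^{2k}u\big\|_1\leq\|f\|_2^2\|u\|_\infty^{2k-1}\lesssim\jb t^{-5/4}.
\]
Since $\Sigma_1\subset L^1$, the Duhamel formula and \eqref{disp} give, for $t\geq1$,
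\[
\|u(t)\|_\infty\lesssim t^{-1/2}\|f\|_1+\int_0^t(t-\tau)^{-1/2}\jb\tau^{-5/4}d\tau\lesssim t^{-1/2}.
\]
For $0\leq t\leq1$ we use the $H^1$ bound. \qed

\section{Proof of Theorem \ref{thmscat}}

We begin with a scattering criterion. Its proof follows \cite{TV}.

\begin{prop}\label{criterion}
Let $s\geq1$, $V\in W^{\lceil s\rceil-1,\infty}$ and $f\in H^s$. Assume that $k$ is an integer or that $s=1$. Then $u\in C(\R;H^s)$. If moreover \eqref{AC} holds and
\begin{equation}\label{integrable}
\int_\R\|u(t)\|_\infty^{2k}\,dt<\infty,
\end{equation}
then \eqref{scat} holds for some $f_\pm\in H^s$.
\end{prop}

\begin{proof}
Let $C>\|V\|_\infty$. The operator $C+\cL$ is an isomorphism from $H^{l+2}$ onto $H^l$ for the integers $-1\leq l\leq\lceil s\rceil-1$. By induction and interpolation,
\begin{equation}\label{equiv}
\|(C+\cL)^{r/2}g\|_2\simeq\|g\|_{H^r},\qquad0\leq r\leq s+1 .
\end{equation}
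So $e^{-it\cL}$ is uniformly bounded on $H^s$ and on $H^{s+1}$. We also have
\[
\big\||u|^{2k}u\big\|_{H^s}\lesssim\|u\|_\infty^{2k}\|u\|_{H^s}.
\]
The local theory and the Gronwall lemma then give $u\in C(\R;H^s)$. Under \eqref{integrable} they show that $u$ is bounded in $H^s$ and that $e^{it\cL}u(t)$ converges in $H^s$.

It remains to see that $e^{-it\partial_x^2}e^{-it\cL}g$ converges in $H^s$ for $g\in H^s$. For $g\in H^{s+1}$ this follows by interpolating \eqref{AC} with the $H^{s+1}$ bound. The general case follows by density.
\end{proof}

It is therefore enough to prove \eqref{integrable}. By Proposition \ref{morawetz} and the Cauchy--Schwarz inequality, for $R\geq1$,
\[
\int_\R\int_{|x|\leq R}m\,dx\,dt\lesssim R^3,\qquad \int_\R\int_{|x|\leq R}|m_x|\,dx\,dt\lesssim R^2 .
\]
We also have
\[
\int_{|x|\leq R}m^2dx\leq\|f\|_2^2\sup_{|x|\leq R}m\leq\|f\|_2^2\int_{|x|\leq R}\Big(\frac m{2R}+|m_x|\Big)dx .
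\]
Summing over dyadic shells and using \eqref{V1}, we obtain
\begin{equation}\label{error}
\int_\R\int_\R|V|\big(|m_x|+m^2\big)dx\,dt\lesssim1+\sum_{l\geq0}4^l\omega(2^l)<\infty .
\end{equation}

Let $M(t,x)=\int\sgn(x-y)m(t,y)\,dy$. Then $|M|\leq\|f\|_2^2$, $M_x=2m$ and $M_t=-4j$. We apply \eqref{virial} with the weight $M$, add the contribution of $M_t$, and use $4m|u_x|^2-4j^2=m_x^2$. This gives
\[
\frac d{dt}\int Mj\,dx=\int2m_x^2+\frac{2k}{k+1}m^{k+2}+V(Mm_x+2m^2)\,dx ,
\]
first for $H^2$ solutions and then, by approximation, for $H^1$ solutions. Since $\int Mj\,dx$ is bounded, \eqref{error} shows that $m_x\in L^2(\R^2)$. As $\|m\|_\infty^3\lesssim\|m\|_1\|m_x\|_2^2$, we conclude that
\[
\int_\R\|u(t)\|_\infty^6\,dt<\infty .
\]
This proves \eqref{integrable} for $k\geq3$.

Let now $2<k<3$, and set $S(T')=\int_T^{T'}\|u\|_\infty^{2k}dt$. By \eqref{disp} and the Duhamel formula, $\|u\|_{L^4([T,T'];L^\infty)}\lesssim\|f\|_2(1+S(T'))$. The H\"older inequality then gives
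\[
S(T')\lesssim\big(1+S(T')\big)^{4(3-k)}\Big(\int_T^\infty\|u\|_\infty^6\,dt\Big)^{k-2}.
\]
For $T$ large, a continuity argument yields $S(T')\leq1$ for all $T'>T$. This proves \eqref{integrable}. \qed

\section{Proof of Theorem \ref{main}}

Let $\Pi_N=\chi(D/N)$ for $N\geq1$, with $\chi$ the cut-off used above. The next proposition uses the equation only through $m_t+2j_x=0$, so it also applies when $k=1$.

\begin{prop}\label{moments}
Let $s\geq1$ and $f\in\Sigma_s$, and assume that $u$ is bounded in $H^s$ for $t\geq0$. Then $\|\jb x^su(t)\|_2\lesssim\jb t^s$. Assume moreover that
\begin{gather}
\eta_N:=\sup_{t\geq0}\|(1-\Pi_N)u(t)\|_{H^s}\to0\quad\text{as }N\to\infty,\label{tight}\\
\|g(x/t)u(t)-g(2D)u(t)\|_2\to0\quad\text{as }t\to\infty,\quad\forall g\in C_c^\infty(\R).\label{velocity}
\end{gather}
Then
\[
\int\Big|\frac xt\Big|^{2s}|u(t,x)|^2dx-2^{2s}\big\||D|^su(t)\big\|_2^2\to0\quad\text{as }t\to\infty .
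\]
\end{prop}

\begin{proof}
If $\rho\geq1$ and $|\rho'|\leq1$, then uniformly in $\rho$ (compare \cite{NP})
\begin{equation}\label{interp}
\|\rho^{s-1}v_x\|_2\lesssim\|\rho^sv\|_2^{1-1/s}\|v\|_{H^s}^{1/s}.
\end{equation}
To see this, take a smooth partition of unity $\psi_n=\psi(\cdot-n)$, $n\in\mathbb Z$, with $\psi$ compactly supported. We have $\rho\simeq\rho(n)$ on the support of $\psi_n$. So the square of the left hand side is at most a constant times
\[
\sum_n\big(\rho(n)^{2s}\|\psi_nv\|_2^2\big)^{1-1/s}\big(\|\psi_nv\|_{H^s}^2\big)^{1/s}.
\]
Then \eqref{interp} follows from the H\"older inequality and $\sum_n\|\psi_nv\|_{H^s}^2\lesssim\|v\|_{H^s}^2$.

Take $\rho=\min\{\jb x,n\}$ and $G(t)=\int\rho^{2s}m\,dx$. By \eqref{interp},
\[
|G'|\leq4s\|\rho^su\|_2\|\rho^{s-1}u_x\|_2\lesssim G^{1-\frac1{2s}} .
\]
Integrating and letting $n\to\infty$, we get $\|\jb x^su(t)\|_2\lesssim\jb t^s$.

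Next we estimate the tails. The operators $\Pi_N$ and $N^{-1}\partial_x\Pi_N$ are bounded on $L^2(\jb x^{2s}dx)$, uniformly in $N\geq1$. Hence, for $R,T\geq1$ and $0\leq t\leq T$, \eqref{interp} gives
\begin{align*}
\|\jb x^{s-1}u_x\|_{L^2(|x|>RT)}&\leq\frac1{RT}\|\jb x^s\partial_x\Pi_Nu\|_2+\|\jb x^{s-1}\partial_x(1-\Pi_N)u\|_2\\
&\lesssim T^{s-1}\Big(\frac NR+\eta_N^{1/s}\Big).
\end{align*}
Therefore the derivative of $\int(|x|-RT)_+^{2s}m\,dx$ is $O\big(T^{2s-1}(N/R+\eta_N^{1/s})\big)$ on $[0,T]$. It follows that
\[
\int_{|x|>2RT}\Big|\frac xT\Big|^{2s}m(T,x)\,dx\lesssim T^{-2s}+\frac NR+\eta_N^{1/s}.
\]
By \eqref{tight}, the $\limsup$ in $T$ of the left hand side tends to zero as $R\to\infty$.

By uniform approximation, \eqref{velocity} extends to $g_R(y)=|y|^{2s}\chi(y/R)$. Thus
\[
\int g_R(x/t)|u|^2dx-\int g_R(2\xi)|\hat u|^2d\xi\to0\quad\text{as }t\to\infty .
\]
We conclude by letting $R\to\infty$, using the tail estimate in the first integral and \eqref{tight} in the second.
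\end{proof}

To check \eqref{velocity} we use the inequality
\begin{equation}\label{weyl}
\|g(x/t)v-g(2D)v\|_2\leq C_g\big(\|(x/t-2D)v\|_2+t^{-1}\|v\|_2\big),\qquad v\in\Sigma_1,\ t>0 .
\end{equation}
Indeed, the derivative in $\tau$ of $e^{-2i\tau D}e^{i\tau x/t}v$ has norm $\|(x/t-2D-2\tau/t)v\|_2$. Hence
\[
\|e^{i\tau x/t}v-e^{2i\tau D}v\|_2\leq|\tau|\,\|(x/t-2D)v\|_2+\tau^2t^{-1}\|v\|_2,
\]
and \eqref{weyl} follows by Fourier inversion of $g$.

We can now prove Theorem \ref{main}. Theorem \ref{thmdecay} gives \eqref{integrable}, so Proposition \ref{criterion} gives \eqref{scat}. In particular $\{e^{-it\partial_x^2}u(t):t\geq0\}$ is relatively compact in $H^s$, which implies \eqref{tight}.

For $h$ in the Schwartz class we have $\|(x/t-2D)e^{it\partial_x^2}h\|_2=t^{-1}\|xh\|_2$. So \eqref{velocity} holds for $e^{it\partial_x^2}h$, by \eqref{weyl}. By density it holds for $e^{it\partial_x^2}f_+$, and hence for $u$. Since $\||D|^su(t)\|_2\to\||D|^sf_+\|_2$, Proposition \ref{moments} yields \eqref{mom} and the upper bound. \qed

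\begin{remark}
Admissibility was used here only to obtain \eqref{AC} and \eqref{integrable}. Thus in the theorem of \cite{TV} one may take $s\geq1$ real, replace \eqref{TVhyp} by $V\in W^{\lceil s\rceil-1,\infty}$, and replace \eqref{decay} by \eqref{integrable}.
\end{remark}

\section{Proof of Theorem \ref{cubic}}

In this section $k=1$, and we set $z=\jb x^{-2}u$. Proposition \ref{pseudo} and \eqref{GN} give
\[
\|u(t)\|_\infty^3\lesssim\cE(t)\lesssim t^{-1+\epsilon},\qquad t\geq 1.
\]
Also $\|z\|_\infty^2\lesssim\int\jb x^{-4}(|u_x|^2+m)\,dx$, which is integrable in time by Proposition \ref{morawetz}. Therefore
\begin{equation}\label{Theta}
\|u(t)\|_\infty\to0,\qquad\Theta(t):=\|u(t)\|_\infty^4+\|z(t)\|_\infty^2\in L^1(0,\infty).
\end{equation}
Moreover $(x/t-2D)u=2iA_tu+2i\gamma u+t^{-1}(x-a)u$ tends to zero in $L^2$. So \eqref{velocity} holds, by \eqref{weyl}.

It remains to bound $u$ in $H^s$, to prove \eqref{tight}, and to show that $\|\partial_x^su\|_2$ converges. For $\kappa\in\{0\}\cup[1,\infty)$ set
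\[
g_\kappa(\lambda)=\frac{\lambda^{s+1}}{\lambda+\kappa^2},\qquad T_\kappa(t)=\big(g_\kappa(\cL)u(t),u(t)\big)_{L^2}.
\]

\begin{prop}\label{modified}
There are real valued functions $\Lambda_\kappa(t)$ such that, uniformly in $\kappa$,
\[
|\Lambda_\kappa|\lesssim\|u\|_\infty^2\|u\|_{H^s}^2,\qquad\Big|\frac d{dt}(T_\kappa+\Lambda_\kappa)\Big|\lesssim\Theta\,\|u\|_{H^s}^2 .
\]
\end{prop}

\begin{proof}
By approximation in $H^s$ we may assume that $u$ is smooth. For a symbol $\sigma$ on the hyperplane $\xi_1-\xi_2+\xi_3-\xi_4=0$, write
\[
\Lambda[\sigma](v_1,\dots,v_4)=\frac1{2\pi}\int\sigma\,\hat v_1(\xi_1)\overline{\hat v_2(\xi_2)}\hat v_3(\xi_3)\overline{\hat v_4(\xi_4)}\,d\xi_1d\xi_2d\xi_3 ,
\]
with the unitary Fourier transform, so that $\Lambda[1]=\int v_1\bar v_2v_3\bar v_4\,dx$. Let
\[
\cL_0=-\partial_x^2,\qquad K_\kappa=g_\kappa(\cL)-g_\kappa(\cL_0),\qquad p(\xi)=g_\kappa(\xi^2),\qquad p_l=p(\xi_l).
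\]
Then, after symmetrization,
\[
T_\kappa'=\tfrac i2\Lambda[p_1-p_2+p_3-p_4](u,u,u,u)+2\Im\big(|u|^2u,K_\kappa u\big)_{L^2}.
\]
We set $\Lambda_\kappa=\Lambda[\sigma_\kappa](u,u,u,u)$, where
\[
\sigma_\kappa=\frac{p_1-p_2+p_3-p_4}{2(\xi_1^2-\xi_2^2+\xi_3^2-\xi_4^2)}=\frac14\int_{[0,1]^2}p''(\zeta)\,d\tau_1d\tau_2
\]
and $\zeta=\tau_1\xi_1+(1-\tau_1-\tau_2)\xi_2+\tau_2\xi_3$. The contribution of $\cL_0$ to $\Lambda_\kappa'$ cancels the first term of $T_\kappa'$. Hence
\begin{equation}\label{derivative}
(T_\kappa+\Lambda_\kappa)'=2\Im\big(|u|^2u,K_\kappa u\big)_{L^2}+\sum\Lambda[\sigma_\kappa]\big(u,\dots,-i(Vu+|u|^2u),\dots,u\big),
\end{equation}
where the sum runs over the four slots.

We first estimate the multilinear terms. For $\kappa\geq1$ we have $p''(\xi)=\xi^{2s-2}\mu(\xi/\kappa)$, where $\mu$ is a fixed rational function, bounded on $\R$, with poles only at $\pm i$. Thus $\mu(\xi)=\int e^{iy\xi}d\nu(y)$ for a measure $\nu$ with $\int\jb y^6d|\nu|<\infty$. For $\kappa=0$ the function $p''$ is a multiple of $\xi^{2s-2}$, and we take for $\nu$ a multiple of the Dirac mass at $0$. Consequently $\Lambda[\sigma_\kappa]$ is an integral in $d\nu(y)\,d\tau$ of linear combinations, with bounded coefficients, of terms
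\[
\int\prod_{l=1}^4\partial_x^{\alpha_l}v_l(x+y_l)\,dx,\qquad|y_l|\leq|y|,\quad\sum_l\alpha_l=2s-2,
\]
with $v_2$ and $v_4$ conjugated. Integrating by parts, we may assume that $\alpha_l\leq s-1$ for all $l$.

Put $r_l=\alpha_l/(s-1)$ if $s\geq2$, and $r_l=1/2$ if $s=1$. Then $\sum_lr_l=2$. We apply the H\"older inequality together with the Gagliardo--Nirenberg inequality
\[
\|v\|_{W^{\alpha_l,2/r_l}}\lesssim\|v\|_\infty^{1-r_l}\|v\|_{H^{s-1}}^{r_l}.
\]
This gives $|\Lambda_\kappa|\lesssim\|u\|_\infty^2\|u\|_{H^{s-1}}^2$. It also bounds the terms of \eqref{derivative} with one entry $|u|^2u$ by $\|u\|_\infty^4\|u\|_{H^{s-1}}^2$. For the terms with one entry $Vu$ we use
\[
|\partial_x^\alpha u|\lesssim\jb x^2\sum_{\alpha'\leq\alpha}|\partial_x^{\alpha'}z|,\qquad|\partial_x^\alpha(Vu)|\lesssim\jb x^{-6}\sum_{\alpha'\leq\alpha}|\partial_x^{\alpha'}z| .
\]
The product of the four translated weights is $O(\jb y^6)$. So these terms are bounded by $\|z\|_\infty^2\|z\|_{H^{s-1}}^2$.

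We turn to the first term of \eqref{derivative}. We have $K_0=\cL^s-\cL_0^s$, which is a differential operator of order at most $2s-2$ with Schwartz coefficients. For $\kappa\geq1$ the resolvent identity gives
\[
K_\kappa=(1-B_\kappa)K_0+B_\kappa V(\cL+\kappa^2)^{-1}\cL^s,\qquad B_\kappa=\kappa^2(\cL_0+\kappa^2)^{-1}.
\]
The operator $B_\kappa$ is the convolution with $\frac\kappa2e^{-\kappa|x|}$, so it is uniformly bounded on $\jb x^{-6}H^{-s}$. By \eqref{equiv} and duality, $(\cL+\kappa^2)^{-1}\cL^s$ is uniformly bounded from $H^s$ to $H^{-s}$. Hence $\|\jb x^6K_\kappa u\|_{H^{-s}}\lesssim\|u\|_{H^s}$, and
\[
\big|\big(|u|^2u,K_\kappa u\big)_{L^2}\big|\lesssim\big\||z|^2z\big\|_{H^s}\|u\|_{H^s}\lesssim\|z\|_\infty^2\|u\|_{H^s}^2 .\qedhere
\]
\end{proof}

We can now conclude. By \eqref{equiv} and \eqref{Theta}, for $t$ large we have
\[
\|u\|_{H^s}^2\simeq T_0+\Lambda_0+\|f\|_2^2 .
\]
Proposition \ref{modified} and the Gronwall lemma show that $u$ is bounded in $H^s$. Using Proposition \ref{modified} and \eqref{Theta} once more, we get
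\begin{equation}\label{cauchy}
\lim_{t_0\to\infty}\ \sup_\kappa\ \sup_{t\geq t_0}|T_\kappa(t)-T_\kappa(t_0)|=0 .
\end{equation}
In particular $T_0(t)$ converges. Moreover
\[
\big|T_0-\|\partial_x^su\|_2^2\big|=|(K_0u,u)_{L^2}|\lesssim\|z\|_{H^{s-1}}^2\to0,
\]
by interpolation between $\|z\|_2\to0$ and the $H^s$ bound. So $\|\partial_x^su(t)\|_2$ converges.

As $\kappa\to\infty$, $T_\kappa$ decreases to zero, uniformly on bounded time intervals by the Dini theorem. With \eqref{cauchy} this gives $\sup_{t\geq0}T_\kappa(t)\to0$. For $\kappa\geq1$ write
\[
u=\mathbf 1_{[0,\kappa^2]}(\cL)u+\mathbf 1_{(\kappa^2,\infty)}(\cL)u .
\]
By \eqref{equiv}, the first term is bounded in $H^{s+1}$ for each fixed $\kappa$, and the second has $H^s$ norm $O(T_\kappa^{1/2})$. This proves \eqref{tight}, and Proposition \ref{moments} completes the proof. \qed

\section{Proof of Theorem \ref{counter}}

\noindent{\em Proof of (1).} Let $0\leq W\in C_c^\infty((1,2))$ be equal to $(y-\frac32)^2$ near $y=\frac32$, and set
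\[
V(x)=\sum_{L=1,2,4,\dots}L^{-\sigma}W(x/L).
\]
Near $x=3L/2$ we have $V=\ell^{-4}(x-3L/2)^2$, where $\ell=L^{(\sigma+2)/4}$. Since $\sigma<2$, the ratio $\ell/L$ is a negative power of $L$. We cut off the Gaussian $e^{-(x-3L/2)^2/(2\ell^2)}$ at a small multiple of the scale $L$ and normalize it in $L^2$. This gives functions $q_L$ with
\[
\|(\cL-\ell^{-2})q_L\|_2=O(L^{-\infty}),\quad\|q_L\|_\infty\lesssim\ell^{-1/2},\quad\|q_L\|_1\lesssim L,\quad\|q_L\|_{\Sigma_s}\lesssim L^s .
\]
The sets $F_n=\{f\in\Sigma_s:\sup_t\jb t^{1/2}\|u(t)\|_\infty\leq n\}$ are closed. By the Baire theorem it is enough to show that they have empty interior.

Suppose that $f$ is interior to $F_n$, and let $\eta=L^{-s-1}$. For large $L$ the datum $f+\eta q_L$ belongs to $F_n$. Call $\tilde u$ the corresponding solution and set $d=\tilde u-u$. The Gronwall lemma gives $\|d(t)\|_2\lesssim\eta$. Also
\[
\big\||u|^{2k}q_L\big\|_2\leq\|u\|_\infty^{2k-1}\|u\|_2\|q_L\|_\infty\lesssim\jb t^{-3/2}\ell^{-1/2},
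\]
and likewise for $\tilde u$. Therefore
\[
\Big|\frac d{dt}\Big(e^{it/\ell^2}(d,q_L)_{L^2}\Big)\Big|\lesssim\eta\big(O(L^{-\infty})+\jb t^{-3/2}\ell^{-1/2}\big).
\]
At $t=L^{2s+6}$ and for large $L$ we obtain
\[
\eta/2\leq|(d,q_L)_{L^2}|\leq2n\,t^{-1/2}\|q_L\|_1\lesssim L^{-s-2},
\]
which is a contradiction. \qed

\medskip
\noindent{\em Proof of (2).} We use a potential of Wigner--von Neumann type. Let $n=4s+4$ and $h=(16n^4+x^2)^{-1/2}$. Define $\vartheta$, $\varrho$ and $V_1$ by $\vartheta(0)=0$, $\varrho(0)=1$ and
\[
V_1=-nxh^2\sin2\vartheta+4n^2h^2,\qquad\vartheta'=1-V_1\sin^2\vartheta,\qquad\varrho'=\tfrac12\varrho V_1\sin2\vartheta .
\]
Then $V_1$ is even, $|V_1|\leq(n+1)h$, and all the derivatives of $V_1$ are $O(h)$. The function $Q=\varrho\sin\vartheta$ satisfies $Q'=\varrho\cos\vartheta$ and $-Q''+V_1Q=Q$.

If $F$ is smooth and periodic with mean zero, an integration by parts gives $\int_x^\infty yh^2F(\vartheta)\,dy=O(1/x)$. Applied to $\sin2\vartheta\sin^2\vartheta$ and to $\cos4\vartheta$, this shows that
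\[
\vartheta=x+\mathrm{const}+O(1/x),\qquad\varrho\simeq x^{-n/4}\qquad\text{as }x\to+\infty .
\]
In particular $Q\in\Sigma_s$, and $Q^{2k}$ and its derivatives are $O(h^2)$. With $\beta=\frac n2xh^2\cos2\vartheta$ we have
\[
V_1-\beta'-\beta^2\geq\Big(4n^2-n(n+1)-\frac n2-\frac{n^2}4\Big)h^2\geq h^2 .
\]
Since $-\partial_x^2+\beta'+\beta^2\geq0$, it follows that $-\partial_x^2+V_1\geq h^2$.

Set $V=V_1-\epsilon Q^{2k}$. For small $\epsilon>0$ we have $\cL\geq h^2/2$ and \eqref{TVhyp} holds. Moreover $\epsilon^{1/(2k)}e^{-it}Q$ solves \eqref{NLS}. Suppose that $1$ is an eigenvalue of $\cL$, with eigenfunction $\psi_\epsilon$. Then the nonzero functions $Q^k\psi_\epsilon$ for different $\epsilon$ are orthogonal in $L^2$. So this happens for at most countably many $\epsilon$, and we fix a small $\epsilon$ for which it does not.

It remains to check \eqref{AC}. We can write
\[
V=\sum_\pm e^{\pm2ix}v_\pm(x)+O(\jb x^{-2}),
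\]
where $v_\pm$ are smooth and equal to constant multiples of $1/x$ near each end of the line. Let $\xi>0$ with $\xi\neq1$. The Pr\"ufer variables of a real solution of $\cL\psi=\xi^2\psi$ satisfy
\[
\tilde\vartheta'=\xi+O(\jb x^{-1}),\qquad(\log\tilde\varrho)'=\frac V{2\xi}\sin2\tilde\vartheta .
\]
An integration by parts shows that $\tilde\varrho$ is bounded. Since $V$ is even, $\cL$ is a direct sum of two half line operators. The singular spectral measure of such an operator vanishes on the set of energies at which all solutions are bounded \cite{Si}. Neither $0$ nor $1$ is an eigenvalue, so $\cL$ is purely absolutely continuous.

Let $\cL_0=-\partial_x^2$. For a real $g\in C_c^\infty((0,\infty)\setminus\{1\})$ set
\[
J=\Big(1-\sum_\pm e^{\pm2ix}v_\pm(x)\frac1{4(1\pm D)}\Big)g(\cL_0).
\]
The terms of size $1/|x|$ cancel in $\cL J-J\cL_0$. What remains is a finite sum of operators $w(x)\psi(D)$ with $w=O(\jb x^{-2})$ and $\psi\in C_c^\infty$, and these are of trace class. By Pearson's theorem \cite[Theorem XI.7]{RS}, the trace class property and the absolute continuity of $\cL$ imply that $e^{it\cL_0}J^*e^{-it\cL}$ converges strongly as $t\to\pm\infty$. The operator $J^*-g(\cL)$ is compact and $e^{-it\cL}\to0$ weakly. Hence the convergence in \eqref{AC} holds on the range of $g(\cL)$. The union of these ranges is dense, and \eqref{AC} follows. \qed

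\end{document}
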